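# Adinkras and the Square of a Supercharge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eager, Noja, Senghaas and Walcher showed that the complex of free modules attached to an Adinkra is quasi-isomorphic to an "unrolled" complex on the quadric cone of nilpotent supercharges. We give a short, self-contained proof. The two complexes are the kernel and the cokernel of the square of one operator, and these have the same cohomology for every operator. We also construct a small bounded model over the quadric, recover the multiplet from it by an explicit superfield, and realize vertex raising as a short exact sequence.

## 1 Introduction

In quantum mechanics with $N$ supersymmetries, the supercharges and the Hamiltonian obey

$$\{Q_i,Q_j\}=2\delta_{ij}H,\qquad i,j=1,\dots,N.\tag{1.1}$$

With commuting parameters $\lambda_i$, these relations combine into one equation for the general supercharge $D=\sum_i\lambda_iQ_i$:

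$$D^2=qH,\qquad q=\lambda_1^2+\dots+\lambda_N^2.\tag{1.2}$$

There are thus two ways to turn $D$ into a differential. One can restrict to fields killed by $H$, or one can impose $q=0$.

Each corresponds to a method for studying off-shell representations. On constant fields, $D$ is read off from the downward edges of an Adinkra, one of the decorated graphs of Faux and Gates [9]. The cone $q=0$ is the nilpotence variety, whose modules are the input of the pure spinor formalism [4, 8]. Eager, Noja, Senghaas and Walcher [5] connected the two methods. They attach to an Adinkra a finite complex $C$ over the polynomial ring in the $\lambda_i$, and an infinite complex $\widehat C$ over the cone. Their main theorem says that a natural map $C\to\widehat C$ is a quasi-isomorphism, so that $C$ comes from the bounded derived category of the cone.

Their proof reduces cocycles of $\widehat C$ to a normal form, one component at a time, and then treats surjectivity and injectivity by further lifting arguments. A second route is available in commutative algebra, where $\widehat C$ is an instance of the construction of Shamash [13] and Eisenbud [6]. One regards $C$ as a dg module over the Koszul algebra of $q$ and uses the invariance of derived categories under quasi-isomorphisms of dg algebras, as in Becker [2, Appendix D]. The resulting object is identified with $\widehat C$ through the resolution of Avramov and Buchweitz [1, 2.4], recently generalized by Kalir, Pollicove and Watson [12]. This route is quick to cite, but it rests on the construction and comparison of dg resolutions.

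Our purpose is to derive the theorem directly from (1.2). On fields that are polynomial in time, $H$ is surjective and multiplication by $q$ is injective. Therefore

$$C=\ker D^2,\qquad \widehat C=\operatorname{coker}D^2.$$

For any operator $D$, both $\ker D^2$ and $\operatorname{coker}D^2$ have cohomology $\ker D/(\ker D\cap\operatorname{im}D)$. This is the whole argument. It needs no induction, filtration, spectral sequence or auxiliary resolution.

The ingredients have precedents. Writing the square of a lifted differential as the equation of the hypersurface times an operator is Eisenbud's idea [6]; for the Shamash construction, see also [7, §4]. The fact about $\ker D^2$ is elementary and we claim no priority for it. Its closest relative known to us is Glass and Redden's comparison of the curved cohomology of a curved dg algebra with the cohomology of its maximal dg subalgebra [10, Proposition 3.4]. Our contribution is the observation that these two facts already prove the theorem.

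Section 2 fixes conventions. The theorem is stated in section 3.1 and proved in full in appendix A, which can be read immediately afterwards. The other sections treat companion results and are not needed for that proof. Sections 3.2 and 3.3 give the bounded model and recover the multiplet from it, and section 4 discusses vertex raising and higher homotopies.

## 2 Adinkras and their Off-shell Multiplets

Fix $\mathbf k=\mathbb R$ or $\mathbb C$ and $N\ge1$.

**Definition 2.1 (Adinkra).** An Adinkra $A$ is a finite simple graph in which each vertex $v$ has a parity and a height $h(v)\in\mathbb Z$, and each edge has a color in $\{1,\dots,N\}$ and is either solid or dashed. We require the following.

1. Adjacent vertices have opposite parities, and their heights differ by one.
2. At each vertex, each color occurs on exactly one edge.
3. The edges of any two distinct colors form disjoint 4-cycles, each with an odd number of dashed edges.

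Let $V$ be the super vector space with the vertices as basis. If the edge of color $i$ at $v$ leads to $w$, put $\gamma_iv=w$ when it is solid and $\gamma_iv=-w$ when it is dashed. By condition 1,

$$\gamma_i=L_i+U_i,$$

where $L_i$ lowers the height by one and $U_i$ raises it by one.

**Definition 2.2 (Multiplet of an Adinkra).** The multiplet of $A$ is the space of fields $\mathcal E=V\otimes C^\infty(\mathbb R,\mathbf k)$, with supercharges

$$\sigma_i=L_i+U_i\,\partial_t .$$

One may use $\mathbf k[t]$ in place of smooth functions throughout.

For an edge of color $i$ with lower end $v$ and upper end $w$, this is the usual rule $(\sigma_i\phi)_v=\pm\phi_w$, $(\sigma_i\phi)_w=\pm\dot\phi_v$. The module $V\otimes\mathbf k[H]$ of [5] records the same rule on the component functionals and their derivatives, up to the conventional sign relating $H$ to $\partial_t$. Lemma 3.4 below gives $\{\sigma_i,\sigma_j\}=2\delta_{ij}\partial_t$.

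## 3 Homological Algebra on the Nilpotence Variety

Put $R=\mathbf k[\lambda_1,\dots,\lambda_N]$ and $S=R/\langle q\rangle$. The nilpotence variety is $\operatorname{Spec}S$.

### 3.1 The two complexes of an Adinkra

We first recall the objects of [5].

**Construction 3.1.** Let $C=C(A)=R\otimes V$, with a vertex of height $m$ in cohomological degree $-m$, and set

$$d=\sum_i\lambda_iL_i,\qquad d^\dagger=\sum_i\lambda_iU_i .$$

With a symbol $u$ of degree $-2$, define the *unrolled complex* by

$$\widehat C=\widehat C(A)=\bigoplus_{j\ge0}(C/qC)\,u^j,\qquad \widehat d\,(xu^j)=(dx)\,u^j+(d^\dagger x)\,u^{j-1}.\tag{3.1}$$

Here and below, $u^{-1}$ is read as zero. Finally, let $\iota:C\to\widehat C$ send $x$ to $(x\bmod q)\,u^0$.

Give $\lambda_i$, $u$ and a vertex $v$ the weights $1$, $2$ and $h(v)$. Then $d$, $\widehat d$ and $\iota$ preserve weight, and all generators in degree $-\ell$ have weight $\ell$. So both objects are graded and linear.

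**Example 3.2 (A Single Edge).** Take $N=1$ and one solid edge. Then $C$ is $R\xrightarrow{\lambda}R$, while $\widehat C$ is

$$\cdots\xrightarrow{\lambda}S\xrightarrow{\lambda}S\xrightarrow{\lambda}S,\qquad S=\mathbf k[\lambda]/\langle\lambda^2\rangle .$$

Both come from the sequence $\cdots\xrightarrow{\lambda}R\xrightarrow{\lambda}R\xrightarrow{\lambda}R\to0$, which is not a complex. Its largest subcomplex consists of the last two copies of $R$, and is $C$. Its largest quotient complex is $\widehat C$.

The following statement comprises the "Embedding" and "Quasi-Isomorphism" theorems of [5].

**Theorem 3.3 (Unrolling).** *For every Adinkra, $(C,d)$ and $(\widehat C,\widehat d\,)$ are complexes, and $\iota:C\to\widehat C$ is a quasi-isomorphism of complexes of graded $R$-modules. In particular, $C$ lies in the essential image of restriction of scalars $\mathsf D^b(S\text{-}\mathsf{Mod})\to\mathsf D^b(R\text{-}\mathsf{Mod})$.*

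The proof uses two lemmas, both proved with it in appendix A. The first is the familiar Clifford relation of an Adinkra (see for instance [3]), together with the Laplacian identity of [5].

**Lemma 3.4 (Clifford Relations).** *One has $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. Consequently $\{\sigma_i,\sigma_j\}=2\delta_{ij}\partial_t$, and*

$$d^2=0,\qquad (d^\dagger)^2=0,\qquad dd^\dagger+d^\dagger d=q .\tag{3.2}$$

**Lemma 3.5 (Kernel and Cokernel of a Square).** *Let $D$ be any endomorphism of degree one of a graded module $F$. Then $D$ makes $\ker D^2$ and $F/D^2F$ into complexes, and the natural map $\ker D^2\to F/D^2F$ is a quasi-isomorphism.*

*Remark.* In [5], restriction of scalars is called a fully faithful embedding. It is not full, since $\operatorname{Ext}^1_S(S,S)=0$, whereas the resolution $R\xrightarrow{q}R$ gives $\operatorname{Ext}^1_R(S,S)\cong S$. The assertions about $\iota$ and the essential image do not depend on fullness.

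### 3.2 A bounded model

One can also reach the quadric without unrolling, by passing to a quotient of $C$.

**Lemma 3.6 (Dividing by the Homotopy).** *Let $K$ be an $R$-module on which $q$ acts injectively. Let $\delta,s$ be endomorphisms with $\delta^2=s^2=0$ and $\delta s+s\delta=q$. Then $B=sK+qK$ is stable under $\delta$, and $K\to K/B$ is an isomorphism on $\delta$-cohomology.*

*Proof.* The relation $\delta s+s\delta=q$ gives $B=sK+\delta sK$, which is stable under $\delta$. Suppose that $b=sx+\delta sy$ is closed. Then $\delta sx=0$, so $q\,sx=s\delta sx=0$, and hence $sx=0$. Thus $b=\delta(sy)$ with $sy\in B$. So $B$ is acyclic, which proves the claim. ∎

**Proposition 3.7 (Bounded Model).** *The quotient*

$$M=C/(d^\dagger C+qC)$$

*is a bounded complex of finitely generated graded $S$-modules, and the projection $\pi:C\to M$ is a quasi-isomorphism. Moreover, $\widehat C$ is an $S$-free resolution of $M$.*

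*Proof.* The first sentence follows from Lemma 3.6 and (3.2). The $S$-linear map $\rho:\widehat C\to M$ given by $\sum_jx_ju^j\mapsto\pi x_0$ is a cochain map, because $\pi d^\dagger=0$. Since $\rho\iota=\pi$, Theorem 3.3 shows that $\rho$ is a quasi-isomorphism. ∎

The first sentence is a second, independent proof of the statement about the essential image.

### 3.3 Recovering the multiplet

In [5], the complex $C$ is identified with a Chevalley–Eilenberg complex, and the equivalence of categories of [8] then shows that the pure spinor functor returns the multiplet. Both facts can be checked directly.

On $C^\infty(\mathbb R^{1|N})$, with coordinates $t,\theta_1,\dots,\theta_N$, put

$$\mathcal Q_i=\partial_{\theta_i}+\theta_i\partial_t,\qquad \mathcal D_i=\partial_{\theta_i}-\theta_i\partial_t .$$

With one more odd variable $\eta$, the Chevalley–Eilenberg and pure spinor complexes are

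$$\mathrm{CE}(\mathcal E)=\Big(R[\eta]\otimes\mathcal E,\ \sum_i\lambda_i\sigma_i-\eta\partial_t+q\partial_\eta\Big),$$

$$\mathcal A(M)=\Big(M\otimes C^\infty(\mathbb R^{1|N}),\ d+\sum_i\lambda_i\mathcal D_i\Big).$$

Odd operators on different tensor factors anticommute. In this subsection we grade all complexes by total polynomial degree in the $\lambda_i$ and $\eta$.

Let $\varepsilon$ be the parity operator of $V$, and let $X=\sum_i\theta_i\sigma_i$, a nilpotent even operator. Exponentiating $X$ is the classical way to build a superfield from its components [14, Chapter IV]. For a similar reduction to a Koszul complex, compare [11, §3.2].

**Proposition 3.8 (Reconstruction).**

1. *The inclusion of constant fields $C\to\mathrm{CE}(\mathcal E)$ is a quasi-isomorphism.*
2. *The map $\Phi:\mathcal E\to\mathcal A(M)$, $\Phi(\phi)=\pi(e^{-X}\varepsilon\phi)$, is a quasi-isomorphism, where $\mathcal E$ has zero differential. It satisfies $\mathcal Q_i\Phi=\Phi\sigma_i$.*

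*Proof.* (1) On constant fields the differential is $d$. The quotient by $C$ is $W_0\oplus W_1$, where $W_0=R\otimes(\mathcal E/V)$ and $W_1=\eta R\otimes\mathcal E$. The component $W_0\to W_1$ of its differential $\delta$ is $-\eta\partial_t$, which is bijective. So the quotient equals $W_0\oplus\delta W_0$ with $\delta$ injective on $W_0$, and it is acyclic.

(2) Work on $K=C\otimes C^\infty(\mathbb R^{1|N})=R[\theta_1,\dots,\theta_N]\otimes\mathcal E$. The commutators

$$[\partial_{\theta_i},X]=\sigma_i,\qquad[\sigma_i,X]=-2\theta_i\partial_t,\qquad[\theta_i\partial_t,X]=0$$

give

$$e^{-X}\partial_{\theta_i}e^X=\sigma_i+\mathcal D_i,\qquad e^{-X}(\partial_{\theta_i}-\sigma_i)e^X=\mathcal Q_i.\tag{3.3}$$

By the first identity, the operator

$$\nabla=d+d^\dagger\partial_t+\sum_i\lambda_i\mathcal D_i$$

is conjugate to $\sum_i\lambda_i\partial_{\theta_i}$. The latter is the differential of the Koszul resolution of $\mathbf k$ over $R$, tensored with $\mathcal E$. Hence $e^{-X}\varepsilon:\mathcal E\to(K,\nabla)$ is a quasi-isomorphism.

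Next, (3.2) gives $\{\nabla,d^\dagger\}=q$. By Lemma 3.6, the projection of $K$ to $K/(d^\dagger K+qK)=\mathcal A(M)$ is a quasi-isomorphism. The composite of these two maps is $\Phi$.

Finally, the second identity in (3.3) gives $\mathcal Q_ie^{-X}\varepsilon\phi=-e^{-X}\sigma_i\varepsilon\phi=e^{-X}\varepsilon\sigma_i\phi$. ∎

## 4 Further Constructions

### 4.1 Vertex raising as a quotient

Let $v$ be a vertex of height $m$ all of whose edges go up. Changing its height to $m+2$ produces an Adinkra $A'$. In [5], $C(A')$ is identified with a mapping cone by means of explicit homotopies. After unrolling, the cone becomes an ordinary quotient.

**Proposition 4.1 (Raising a Vertex).** *There is an exact sequence of complexes of $S$-modules*

$$0\longrightarrow S[m]\xrightarrow{\,1\mapsto v\,}\widehat C(A)\longrightarrow\widehat C(A')\longrightarrow0 .$$

*Hence $C(A')$ is the cone of the corresponding morphism $S[m]\to C(A)$ in the derived category.*

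*Proof.* Send $vu^j$ to $vu^{j-1}$, and fix $wu^j$ for all vertices $w\ne v$. This map is surjective with kernel $Sv$.

To see that it commutes with the differentials, only the edges at $v$ need checking. Let such an edge have color $i$ and other end $w$. By (3.1), its contributions to $\widehat d$ are

$$\begin{aligned}
\text{in }A:&\quad wu^j\mapsto\pm\lambda_i\,vu^j, & vu^j&\mapsto\pm\lambda_i\,wu^{j-1},\\
\text{in }A':&\quad wu^j\mapsto\pm\lambda_i\,vu^{j-1}, & vu^{j-1}&\mapsto\pm\lambda_i\,wu^{j-1},
\end{aligned}$$

all with the same sign. Our map carries the first line to the second. The last assertion follows from Theorem 3.3. ∎

### 4.2 Higher homotopies

The proof of Theorem 3.3 extends beyond Adinkras. Let $(C,d)$ be a complex over any commutative ring, and let $f$ be a ring element acting injectively on $C$. Suppose we have a system of higher homotopies [6, 13], that is, endomorphisms $s_j$ of degree $1-2j$ for $j\ge0$ with

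$$s_0=d,\qquad \sum_{a+b=n}s_as_b=\delta_{n1}\,f .$$

Take $F$ and $T$ as in (A.1) below. The sum $D=\sum_js_jT^j$ is finite on each element of $F$, and $D^2=fT$. So $\ker D^2=C$ and $D^2F=fF$, and Lemma 3.5 shows that $C\to F/fF$ is a quasi-isomorphism. When $C$ is a free resolution of a module killed by $f$, this is Shamash's theorem that $F/fF$ resolves the same module over the hypersurface ring.

## Appendix A. Unrolling an Adinkra: Proofs

This appendix uses only the definitions of section 2 and Construction 3.1.

*Proof of Lemma 3.4.* Crossing an edge twice gives $\gamma_i^2=1$. For $i\ne j$, going once around a two-colored 4-cycle gives $(\gamma_i\gamma_j)^2=-1$, so $\gamma_i\gamma_j=-\gamma_j\gamma_i$. Thus $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. The parts of this identity that change the height by $-2$, $+2$ and $0$ are

$$\{L_i,L_j\}=0,\qquad\{U_i,U_j\}=0,\qquad\{L_i,U_j\}+\{U_i,L_j\}=2\delta_{ij}.$$

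These give the relation for the $\sigma_i$. Multiplying them by $\tfrac12\lambda_i\lambda_j$ and summing gives (3.2). ∎

*Proof of Lemma 3.5.* The operator $D$ preserves $\ker D^2$ and $D^2F$, and it squares to zero on $\ker D^2$ and on $F/D^2F$. The natural map commutes with $D$.

*Surjectivity on cohomology.* Let $x\in F$ represent a cocycle of $F/D^2F$, so that $Dx=D^2y$ for some $y$. Then $x-Dy$ is killed by $D$. It is therefore a cocycle of $\ker D^2$, and it maps to the class of $x$.

*Injectivity on cohomology.* Let $Dx=0$, and suppose that $x$ becomes a coboundary in $F/D^2F$. Then $x\in DF+D^2F=DF$, say $x=Dy$. Since $D^2y=Dx=0$, we have $y\in\ker D^2$. So $x$ is a coboundary in $\ker D^2$. ∎

*Proof of Theorem 3.3.* Define

$$F=\bigoplus_{j\ge0}Cu^j,\qquad T(xu^j)=xu^{j-1},\tag{A.1}$$

and let $D=d+d^\dagger T$, an $R$-linear operator of degree one. (With $u^j=t^j/j!$, one has $T=\partial_t$, and $D=\sum_i\lambda_i\sigma_i$ is the general supercharge on polynomial fields.) Since $T$ commutes with $d$ and $d^\dagger$, equation (3.2) gives

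$$D^2=qT .$$

The module $F$ is free over the domain $R$, so $q$ acts injectively on it. Hence $\ker D^2=\ker T=C$, and there $D$ restricts to $d$. The map $T$ is surjective. Hence $F/D^2F=F/qF=\widehat C$, and there $D$ induces $\widehat d$. The natural map $\ker D^2\to F/D^2F$ is $\iota$. By Lemma 3.5, $C$ and $\widehat C$ are complexes and $\iota$ is a quasi-isomorphism.

In particular, $\widehat C$ is a complex of finitely generated $S$-modules with bounded cohomology. It thus defines an object of $\mathsf D^b(S\text{-}\mathsf{Mod})$ whose restriction to $R$ is isomorphic to $C$. ∎
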